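# Fourier's law for the steady states of a non-linear kinetic Fokker-Planck equation in a domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the stationary kinetic Fokker-Planck equation whose diffusion coefficient is the local temperature of the gas, in a smooth bounded domain with a diffusely reflecting wall. The wall is the only source of energy, and its temperature is an arbitrary smooth positive function. We prove that, for small Knudsen number, there are steady states which obey Fourier's law. When the boundary is connected, we prove local equilibrium and Fourier's law at the wall for *every* family of steady states, with no uniform bound assumed on the density, the temperature or the entropy. The main tool is an entropy identity weighted by a harmonic function of the point where friction alone would stop a particle.

## 1. Introduction

A gas in an unevenly heated vessel is expected to settle into a non-equilibrium steady state (NESS). If the mean free path is short, this state should be locally Maxwellian. If momentum is also dissipated in the bulk, heat should be carried by conduction alone, according to Fourier's law. Deriving this picture from a microscopic or kinetic description is a basic problem of statistical mechanics [BLR].

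Evans and Medina [EM] constructed a locally stable NESS in a bounded domain for a kinetic Fokker-Planck (KFP) equation with diffusion coefficient $\alpha\mathcal E_f+(1-\alpha)\tau(x)$. Here $\mathcal E_f$ is the total energy, $\tau$ is prescribed and $\alpha$ is small. In that regime the temperature is essentially imposed by thermostats, and energy is not conserved locally, so no law of heat conduction can be read off.

In this paper we take $\alpha=1$, remove the prescribed bulk thermostats, and replace the total energy by the local temperature. The gas must then find its own temperature profile. We determine this profile and the heat flux in the hydrodynamic limit, arbitrarily far from global equilibrium.

### 1.1. Framework

Let $d\ge3$ and let $\Omega\subset\mathbb R^d$ be a bounded connected smooth domain, with $|\Omega|=1$ and outward normal $n$. We set $\mathcal O=\Omega\times\mathbb R^d$, $\Sigma=\partial\Omega\times\mathbb R^d$ and $\Sigma_\pm=\Sigma\cap\{\pm v\cdot n>0\}$. For a Knudsen number $\varepsilon\in(0,1/2]$ we study
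$$\varepsilon\,v\cdot\nabla_xf=T_f\,\Delta_vf+\operatorname{div}_v(vf)\quad\text{in }\mathcal O.\tag{1.1}$$
The density, pressure, temperature, mass flux and energy flux are
$$\rho=\int f\,dv,\quad p=\frac1d\int|v|^2f\,dv,\quad T_f=\frac p\rho,\quad J=\int vf\,dv,\quad q=\frac12\int v|v|^2f\,dv.$$
Let $M_T(v)=(2\pi T)^{-d/2}e^{-|v|^2/(2T)}$. Given a positive wall temperature $\Theta\in C^\infty(\partial\Omega)$, we impose diffuse reflection:
$$f=j\mathscr M\ \text{ on }\Sigma_-,\qquad j=\int f\,(v\cdot n)_+\,dv,\qquad \mathscr M=\sqrt{2\pi/\Theta}\;M_\Theta.\tag{1.2}$$

A *steady state* is a weak solution $f\ge0$ of (1.1)-(1.2) such that $\rho>0$ a.e., $T_f$ and $1/T_f$ are bounded, and
$$\langle v\rangle^kf\in L^\infty(\mathcal O),\qquad\langle v\rangle^k\nabla_vf\in L^2(\mathcal O)\qquad\text{for all }k.\tag{1.3}$$
These conditions are qualitative. Nothing is assumed about how the norms depend on $\varepsilon$. The problem is homogeneous of degree one, so we may normalize the energy by $\mathcal E_f:=\int_\Omega p=1$.

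With $e(a|b)=a\log(a/b)-a+b$, the entropy dissipations in the bulk and at the wall are
$$D(x)=\int\frac{|T_f\nabla_vf+vf|^2}{T_ff}\,dv,\qquad I(x)=\int e(f|j\mathscr M)\,(v\cdot n)_+\,dv.$$
The second is the Darrozès-Guiraud information.

### 1.2. Main results

Let $T_*$ be the harmonic extension of $\Theta$ to $\Omega$, and set
$$f_*=\frac{M_{T_*}}{T_*},\qquad\kappa=\frac{d+2}6.$$
Thus $f_*$ is the local Maxwellian with pressure $1$ and temperature $T_*$. Our first result describes all steady states.

**Theorem 1.1.** *Assume that $\partial\Omega$ is connected. Let $\varepsilon\to0$ along a sequence, and let $f_\varepsilon$ be any steady states with $\mathcal E_{f_\varepsilon}=1$. Then:*

1. *(Local equilibrium.) $\int_{\mathcal O}|v|^2|f_\varepsilon-f_*|\to0$, and $T_{f_\varepsilon}\to T_*$ in measure.*
2. *(Fourier's law.) For every $\phi\in C^\infty(\partial\Omega)$,*
$$\frac1\varepsilon\int_{\partial\Omega}\phi\;q_\varepsilon\cdot n\longrightarrow-\kappa\int_{\partial\Omega}\phi\,\partial_nT_*.$$
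3. *(Entropy production.) $\varepsilon^{-2}\int_\Omega D_\varepsilon\to\kappa\int_\Omega|\nabla\log T_*|^2$ and $\varepsilon^{-1}\int_{\partial\Omega}I_\varepsilon\to0$.*

*If $\partial\Omega$ is not connected, the same conclusions hold provided that $T_{f_\varepsilon}\le1/\varepsilon$.*

Our second result shows that steady states exist, and gives stronger convergence for those that we construct.

**Theorem 1.2.** *For any $\Omega$ and $\Theta$ as in Subsection 1.1 there are $\varepsilon_0,C>0$ such that, for every $\varepsilon\le\varepsilon_0$, there is a steady state with $\mathcal E_{f_\varepsilon}=1$ and $f_\varepsilon\le Ce^{-\langle v\rangle}$. As $\varepsilon\to0$,*
$$\|f_\varepsilon-f_*\|_{L^\infty(\mathcal O)}+\|T_{f_\varepsilon}-T_*\|_{L^\infty(\Omega)}+\big\|\varepsilon^{-1}q_\varepsilon+\kappa\nabla T_*\big\|_{L^2(\Omega)}\longrightarrow0.$$

Neither theorem restricts the oscillation or the gradient of $\Theta$, and $\Omega$ need not be convex.

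Theorem 1.1 gives uniqueness in the limit. We do not prove uniqueness or dynamical stability at fixed $\varepsilon$, or existence for large $\varepsilon$. Also, Theorem 1.1 is stated in the energy norm and does not control mass lying in cold spots of vanishing energy. The states of Theorem 1.2 have no such spots, and may equally be normalized by their mass.

### 1.3. Physical motivation and state of the art

Equation (1.1) describes a gas coupled at each point to a Langevin bath, whose temperature is tuned so that no energy is exchanged on average. These are the *self-consistent reservoirs* of Bolsterli, Rich and Visscher [BRV]. For harmonic crystals with such reservoirs, Fourier's law was proved in [BLL]. The collision operator in (1.1) conserves mass and energy but not momentum. A Boltzmann-type equation with the same conservation laws is studied in [EGLM], where the diffusive limit of the evolution problem is derived.

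The known results on kinetic steady states that are closest to ours fall into three groups.

- **Bulk thermostats.** The global non-linearity of [EM] comes from [CELMM]. Evans and Pilakoutas [EP] treat a thermostatted Boltzmann equation with weak self-collisions, and name Fourier's law as a motivation.
- **One space dimension.** Steady states between walls at very different temperatures were constructed for the Boltzmann equation in [AN] and for the BGK equation in [EMe]. Hydrodynamic limits in a slab go back to [ELM].
- **General domains.** The results of [EGKM1, EGKM2, Me] for the Boltzmann equation and of [KS] for the Landau equation require an almost constant wall temperature. In [EGMW] its variation is independent of $\varepsilon$ but still small. The limit there is the ghost-effect system, because momentum is conserved.

These works in general domains concern harder collision operators than ours, and describe solutions near a prescribed profile. To our knowledge, Theorems 1.1 and 1.2 are the first derivation of Fourier's law from a non-linear kinetic equation for a gas in a general domain with an arbitrary wall temperature. Theorem 1.1 also appears to be the first such result that covers all steady states.

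### 1.4. First mathematical observations and strategy of the proofs

If $f$ is close to $\rho M_T$, the moments of (1.1) against $v$ and $v|v|^2$ formally give
$$J\approx-\varepsilon\nabla p,\qquad q\approx2\kappa TJ-\varepsilon\kappa\nabla(pT).$$
Both fluxes are divergence free and $J\cdot n=0$, so $p$ should be constant and $T$ harmonic. To justify this we need a uniform bound on
$$N:=\frac1{\varepsilon^2}\int_\Omega D+\frac1\varepsilon\int_{\partial\Omega}I.$$
The H-theorem only gives $N\lesssim1/\varepsilon$, and no maximum principle is available for $T_f$.

We combine two observations. First, weighting the entropy by an extension of $\Theta$ removes the unknown heat flux from the boundary term. This is the idea behind the ballistic energy of compressible fluid dynamics [CF]. Second, the variable $y=x+\varepsilon v$, familiar from the Smoluchowski-Kramers approximation, satisfies
$$\big(\varepsilon v\cdot\nabla_x+T(x)\Delta_v-v\cdot\nabla_v\big)H(y)=\varepsilon^2\,T(x)\,(\Delta H)(y)\tag{1.4}$$
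for every function $T$. So harmonic functions of $y$ solve the dual equation, whatever the temperature of the gas may be. We then proceed as follows.

① *Entropy bound.* We weight $f\log f$ by $T_*(x+\varepsilon v)$ and obtain $N\lesssim1$.

② *Identification of the limit.* We pass to the limit in the same inequality, keeping sharp constants. It becomes a perfect square, which forces $T=T_*$. Varying the harmonic weight gives the heat flux. We never pass to the limit in the local energy balance, for which we lack moments.

③ *Regularity.* For steady states obeying fixed bounds, we prove a Hölder estimate almost down to the mean free path, by the compactness method of Avellaneda and Lin [AL].

④ *Existence.* These bounds therefore improve themselves, and Schauder's theorem applies to the linear problem solved in [EM].

### 1.5. Structure of the paper

Section 2 collects the tools. Steps ① to ④ occupy Sections 3 to 6, in this order.

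### 1.6. Notation

We write $\langle v\rangle=(1+|v|^2)^{1/2}$ and
$$\omega=\frac{|v|^2}{\langle v\rangle^2},\qquad y=x+\varepsilon v,\qquad P=\int v\otimes v\,f\,dv,\qquad r=1+\frac1{4d}.$$
On the wall, moments are those of the trace, and
$$m=j\mathscr M=p_w\frac{M_\Theta}\Theta,\qquad p_w=\sqrt{2\pi\Theta}\;j.$$
The constants in $\lesssim$ do not depend on $\varepsilon$ or on the steady state, and $\varepsilon$ is assumed small when needed.

## 2. Toolbox

### 2.1. The linear equation and the Green formulas

Let $\Lambda(x)$ be measurable and lie between two positive constants. Consider
$$\varepsilon v\cdot\nabla_xf=\operatorname{div}_vF,\qquad F=\Lambda\nabla_vf+vf.\tag{2.1}$$

**Theorem 2.1** ([EM, Theorem 1.1], building on [CGMM]). *Problem (2.1), (1.2) has exactly one solution of mass one in the class (1.3). It is non-negative, and $e^{\langle v\rangle}f$ is bounded.*

This is the case $\alpha=0$, $\eta_n=0$, $\iota\equiv1$ of the cited theorem, written in the velocity variable $\varepsilon v$.

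By the trace theory of [Mi] and [CM, Theorem 2.8], solutions in the class (1.3) are renormalized up to the boundary; see also [EM, Theorem 3.3]. Precisely, let $\Phi\in W^{2,\infty}_{\rm loc}$ with $\Phi(0)=0$, and let $\zeta(x,v)\in W^{2,\infty}_{\rm loc}$ have polynomial growth together with its derivatives. Then
$$\varepsilon\int_\Sigma\zeta\,\Phi(f)\,v\cdot n=\varepsilon\int_{\mathcal O}\Phi(f)\,v\cdot\nabla_x\zeta-\int_{\mathcal O}F\cdot\nabla_v\big(\zeta\,\Phi'(f)\big),\tag{2.2}$$
or equivalently
$$\varepsilon\int_\Sigma\zeta\Phi\,v\cdot n+\int_{\mathcal O}\zeta\big[\Lambda\Phi''|\nabla_vf|^2-d(f\Phi'-\Phi)\big]=\int_{\mathcal O}\Phi\,\big(\varepsilon v\cdot\nabla_x\zeta+\Lambda\Delta_v\zeta-v\cdot\nabla_v\zeta\big).\tag{2.3}$$
The trace inherits the local pointwise bounds of $f$. The same theory allows a source term, so it applies to $f$ minus a smooth function. When $\zeta\ge0$, formula (2.3) extends to $\Phi(s)=s\log s$ by monotone and dominated convergence.

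For a steady state we take $\Lambda=T=T_f$. Then $\int F\,dv=J$ and $\int F\cdot v\,dv=0$. Hence $\operatorname{div}q=0$ and, for all $\phi$ and $a$ smooth on $\bar\Omega$,
$$\int_\Omega J\cdot\nabla\phi=0,\qquad\int_{\partial\Omega}q\cdot n=0,\qquad\int_\Omega P:\nabla a-\int_{\partial\Omega}Pn\cdot a=\frac1\varepsilon\int_\Omega J\cdot a.\tag{2.4}$$
On the wall we have
$$f\log f=e(f|m)+(f-m)+f\log m,\qquad\int\big[f-m+f\log m\big]\,v\cdot n\,dv=-\frac{q\cdot n}\Theta.\tag{2.5}$$
Since $D=T\int|\nabla_vf|^2/f\,dv-d\rho$, the choice $\Phi=s\log s$, $\zeta=1$ gives
$$N=\frac1\varepsilon\int_{\partial\Omega}\frac{q\cdot n}\Theta.\tag{2.6}$$

### 2.2. What the dissipation controls

**Lemma 2.2.** *For a.e. $x\in\Omega$, with all integrals taken in $v$,*
$$\int|F|\le\sqrt{pD},\qquad\int e(f|\rho M_T)\le\frac D2,\qquad|P-p\,\mathrm{Id}|+T\!\int|f-\rho M_T|\lesssim\sqrt{pTD},\tag{2.7}$$
$$\int\omega\Big(T\frac{|\nabla_vf|^2}f+\frac{|v|^2f}T\Big)\lesssim D+p,\qquad T\int\frac f{|v|^2}\lesssim D+\rho.\tag{2.8}$$
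*For a.e. $x\in\partial\Omega$,*
$$\int|v|^2f\,(v\cdot n)_+\lesssim j+I,\qquad\int|v|\,|f-m|\,(v\cdot n)_+\lesssim\sqrt{jI}.\tag{2.9}$$

*Proof.* The bounds on $F$ and on $P-p\,\mathrm{Id}=\int F\otimes v$ follow from the Cauchy-Schwarz inequality. The rest of (2.7) follows from the Gaussian logarithmic Sobolev inequality and Pinsker's inequality.

The first integral in (2.8) equals $\int\omega|F|^2/(Tf)+2\int f\operatorname{div}_v(\omega v)$, and $\operatorname{div}_v(\omega v)\lesssim|v|^2$. The second bound is Hardy's inequality for $\sqrt f$.

For (2.9) we use Young's inequality in the form
$$(a-b)\psi\le\lambda\,e(a|b)+\lambda^{-1}b\,\psi^2e^{\psi_+/\lambda},\qquad\lambda>0.\tag{2.10}$$
Taking $\psi=|v|^2$ and $\lambda=4\max\Theta$ gives the first bound. If $I\ge j$, the second follows from the first by Cauchy-Schwarz. If $0<I<j$, take $\psi=\pm|v|$ and $\lambda=\sqrt{j/I}$. ∎

### 2.3. Two hypoelliptic estimates

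The first is a variant of the fundamental solution argument in [PP, GM].

**Lemma 2.3.** *Suppose that $v\cdot\nabla_xh=\operatorname{div}_vG+\mu$ in $\mathbb R^{2d}$, where $\mu$ is a measure. Then*
$$\|h\|_{L^r}\lesssim\|h\|_{L^1}+\|\nabla_vh\|_{L^1}+\|G\|_{L^1}+|\mu|(\mathbb R^{2d}).$$
*A family for which the right-hand side is bounded is relatively compact in $L^1_{\rm loc}$.*

*Proof.* Let $K_t$ be the semigroup generated by $\Delta_v-v\cdot\nabla_x$. Then
$$h=\int_0^\infty e^{-t}K_t\big[h+\mu+\operatorname{div}_v(G-\nabla_vh)\big]\,dt.$$
By Kolmogorov's explicit kernel, $K_t$ and $t^{1/2}K_t\operatorname{div}_v$ map finite measures to $L^s$ with norm $O(t^{-2d(1-1/s)})$. Since $2d(1-1/r)<1/2$, the estimate follows. The integral over $t<\delta$ is $O(\sqrt\delta)$ in $L^1$, and the rest is bounded in $W^{1,\infty}$. This gives compactness. ∎

The second is the local bound of [PP], in the form of [GM, Proposition 12], after a Galilean translation and a kinetic dilation.

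**Lemma 2.4.** *Let $K^{-1}\le\Lambda\le K$, $0<s\le(1+|v_0|)^{-1}$ and $Q=B(x_0,s)\times B(v_0,s)$. Let $h\ge0$ be a weak subsolution of $v\cdot\nabla_xh=\Lambda\Delta_vh+v\cdot\nabla_vh+S$ in $Q$. Then, a.e. near $(x_0,v_0)$,*
$$h\le C_{K,s}\|h\|_{L^2(Q)}+C_K\,s^2\|S\|_{L^\infty}.$$

## 3. A priori bound on the entropy production

In this section $f$ is a steady state with $\mathcal E_f=1$. From Lemma 3.2 on, we assume that $\partial\Omega$ is connected or that $T\le1/\varepsilon$.

### 3.1. Rough bounds

**Lemma 3.1.** *There holds*
$$\int_\Sigma\langle v\rangle^2f\,|v\cdot n|\lesssim1,\qquad N+\int_{\mathcal O}\big(|v|^3+T^{3/2}\big)f\lesssim\frac1\varepsilon,\qquad\|\omega^2f\|_{L^r}\lesssim1+\sqrt N.$$
*Along a family with $N\lesssim1$, the functions $\omega^2f\mathbf 1_\Omega$ are relatively compact in $L^1_{\rm loc}$.*

*Proof.* In (2.4) take $a=\nabla\phi$, with $\nabla\phi=n$ on $\partial\Omega$. This gives $\int_\Sigma(v\cdot n)^2f\lesssim1$, hence $\int j\lesssim1$. The total outgoing fluxes of mass and energy equal the incoming ones, so the first bound follows. Then (2.6) gives $N\lesssim1/\varepsilon$.

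Formula (2.3) with $\Phi(s)=s$ and $\zeta=(x\cdot v)|v|$ gives $\varepsilon\int|v|^3f\lesssim1$. Jensen's inequality gives $\rho T^{3/2}\le\int|v|^3f\,dv$.

Finally, apply Lemma 2.3 to $h=\omega^2f\mathbf 1_\Omega$, with
$$G=\varepsilon^{-1}\omega^2F\,\mathbf 1_\Omega,\qquad\mu=-\varepsilon^{-1}\nabla\omega^2\cdot F\,\mathbf 1_\Omega-\omega^2f\,(v\cdot n)\,d\sigma_x\,dv.$$
By (2.7) their norms are $\lesssim1+\sqrt N$. Also $|\nabla_vh|\lesssim\omega|v||\nabla_vf|+|v|^2f$, so $\|\nabla_vh\|_{L^1}\lesssim1$ by (2.8). ∎

### 3.2. Particles whose stopping point lies outside the domain

**Lemma 3.2.** *There is a bounded neighbourhood $U$ of $\bar\Omega$ such that, with $\mathcal U=\{(x,v)\in\mathcal O:\ y\in U\setminus\bar\Omega\}$,*
$$\int_{\mathcal U}Tf\,|\log f|\lesssim\varepsilon^{1/3}.$$

*Proof. Step 1.* Suppose that $\partial\Omega$ is connected, so that $\mathbb R^d\setminus\bar\Omega$ is connected. Let $G$ be the continuous function which is harmonic there, vanishes on $\bar\Omega$ and tends to $1$ at infinity. The function $\psi=G^{3/2}$ is subharmonic, and $\psi\lesssim\operatorname{dist}(\cdot,\Omega)^{3/2}$. By Hopf's lemma, $\Delta\psi\gtrsim\operatorname{dist}(\cdot,\Omega)^{-1/2}$ on $U\setminus\bar\Omega$ for a thin neighbourhood $U$.

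Take $\Phi(s)=s$ and $\zeta=\psi(y)$ in (2.3), approximating the power $3/2$ by smooth convex functions which vanish near $0$. By (1.4) and $\operatorname{dist}(y,\Omega)\le\varepsilon|v|$,
$$\varepsilon^2\int_{\mathcal O}Tf\,\Delta\psi(y)\le\varepsilon\int_\Sigma\psi(y)f\,|v\cdot n|\lesssim\varepsilon^{5/2}.$$
Therefore
$$\int_{\mathcal U}Tf\,\big(1+(\varepsilon|v|)^{-1/2}\big)\lesssim\varepsilon^{1/2}.\tag{3.1}$$

If instead $T\le1/\varepsilon$, let $\psi$ be $\operatorname{dist}(\cdot,\Omega)^{3/2}$ times a cutoff equal to $1$ on $U$. The cutoff only affects velocities $|v|\gtrsim1/\varepsilon$, where $\int Tf\lesssim\varepsilon$. So (3.1) holds again.

*Step 2.* Let $L=\log(2/\varepsilon)+\log(2+T)+\big|\log|v|\big|$. We claim that
$$Tf|\log f|\lesssim TfL+\varepsilon^2\big((\omega^2f)^r+\langle v\rangle^{-d-1}\big).$$
Indeed, suppose that $|\log f|\ge CL$ with $C$ large. If $f>1$, then $f^{(r-1)/2}\ge\varepsilon^{-2}T\omega^{-2r}$. If $f<1$, then $T\sqrt f\le\varepsilon^2\langle v\rangle^{-d-1}$. The claim follows in both cases.

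Now $L\lesssim\log(1/\varepsilon)+|v|^{-1/2}+\varepsilon^2(\sqrt T+|v|)$, and we conclude by (3.1) and Lemma 3.1. ∎

### 3.3. The flux at the wall

Let $\mathcal K=\{1\le|v|\le3\}$. Fix a smooth $\zeta_0(x,v)\ge0$, supported in $\bar\Omega\times\mathcal K$, which vanishes on $\Sigma_+$ and satisfies $\int\zeta_0|v\cdot n|\,dv=1$ on $\partial\Omega$. We treat very large values of $j$ first.

**Lemma 3.3.** *There is $\nu=\nu(d)>0$ such that, with $k=\varepsilon^{-\nu}$,*
$$Y:=\int_{\{j>k^2\}}j\log j\lesssim\varepsilon N+\varepsilon^3,\qquad\int_{\{j>k^6\}}\log j\int_{|v|>\varepsilon^{-1/2}}f\,(v\cdot n)_+\lesssim\varepsilon^{3/2}N+\varepsilon^3.$$

*Proof. Step 1.* By Hölder's inequality and Lemma 3.1,
$$\int_{|v|\ge1}(1+T)f^{(2+r)/3}\le\Big(\int_{|v|\ge1}(1+T)^{3/2}f\Big)^{2/3}\Big(\int_{|v|\ge1}f^r\Big)^{1/3}\lesssim\frac1\varepsilon.$$
Hence, for $\nu$ large,
$$\int_{\{|v|\ge1,\ f>k\}}(1+T)f\log f\lesssim\varepsilon^4.\tag{3.2}$$
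For $\ell\ge k$ let $\Phi_\ell(s)=e(s|\ell)\mathbf 1_{s>\ell}$, so that $s\Phi_\ell'-\Phi_\ell=(s-\ell)_+$. Suppose that $\zeta$ is supported in $|v|\ge1$, and that $\zeta$, $\Delta_v\zeta$, $v\cdot\nabla_v\zeta$ and $v\cdot\nabla_x\zeta$ are $O(1)$. Then (2.3) and (3.2) give
$$\varepsilon\int_\Sigma\zeta\,\Phi_\ell(f)\,v\cdot n+\int_{\{f>\ell\}}\zeta\,T\frac{|\nabla_vf|^2}f=O(\varepsilon^4).\tag{3.3}$$

*Step 2.* Take $\zeta=\zeta_0$ and $\ell=k$. Expanding $|F|^2$, we get
$$\int_{\{f>k\}}\zeta_0T\frac{|\nabla_vf|^2}f\le\int_{\mathcal O}\zeta_0\frac{|F|^2}{Tf}+2\int_{\mathcal O}(f-k)_+\operatorname{div}_v(\zeta_0v)\lesssim\varepsilon^2N+\varepsilon^4.$$
Since $\Phi_k(j\mathscr M)\gtrsim j\log j$ for $j>k^2$ and $v\in\mathcal K$, the bound on $Y$ follows from (3.3).

*Step 3.* Take $\ell=k^3$ and $\zeta=\chi(\sqrt\varepsilon|v|)$, where $\chi\ge0$ vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. On $\Sigma_-$ we have $\Phi_{k^3}(f)\le\mathscr M\,j\log j\,\mathbf 1_{j>k^2}$. So (3.3) gives
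$$\int_{\Sigma_+}\zeta\,\Phi_{k^3}(f)\,v\cdot n\lesssim\sqrt\varepsilon\,Y+\varepsilon^3.$$
Let $j>k^6$ and $|v|>\varepsilon^{-1/2}$. If $f>j\langle v\rangle^{-d-2}$, then $\log j\le2\log(f/k^3)+2(d+2)\log\langle v\rangle$. Thus, in all cases,
$$f\log j\lesssim\langle v\rangle^{-d-2}j\log j+\Phi_{k^3}(f)+\sqrt\varepsilon\,|v|^2f.$$
By (2.9), the second integral in the statement is therefore $\lesssim\sqrt\varepsilon\,(Y+\varepsilon N)+\varepsilon^3$. ∎

For the remaining values of $j$, define $\Psi$ by $\Psi(0)=0$ and $\Psi'(s)=\log(1+\min(s,k^3))$. Set
$$W(x)=\int\zeta_0\,\Psi(f)\,v\,dv,\qquad A(x)=\int_{\mathcal K}f\log^4(2+f)\,dv.$$

**Lemma 3.4.** *We have $\int_\Omega\operatorname{div}W=-\int_{\Sigma_-}\zeta_0\Psi(m)|v\cdot n|$, and*
$$|\operatorname{div}W|\lesssim A+\frac{\log(1/\varepsilon)}\varepsilon D+\frac{\sqrt D}\varepsilon\sqrt{p+A}.\tag{3.4}$$
*Consequently $\int_{\partial\Omega}j|\log j|\lesssim(1+N)^{7/8}+\sqrt\varepsilon\,N$.*

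*Proof.* Formula (2.2) gives the first identity, together with
$$\operatorname{div}W=\int\Psi\,v\cdot\nabla_x\zeta_0\,dv-\frac1\varepsilon\int F\cdot\big(\Psi'\nabla_v\zeta_0+\zeta_0\Psi''\nabla_vf\big)\,dv.$$
Since $\Psi''\le1/f$ and $\nabla_vf=(F-vf)/T$,
$$|\operatorname{div}W|\lesssim A+\frac D\varepsilon+\frac{\sqrt D}\varepsilon\Big(\int_{\mathcal K}\big(Tf\,\Psi'^2+f/T\big)\,dv\Big)^{1/2}.$$
By (2.8), $\int_{\mathcal K}f/T\lesssim D+p$ and $T\int_{\mathcal K}f\lesssim D+\rho$. There are two cases.

- If $\rho\le D$, then $\int_{\mathcal K}Tf\Psi'^2\lesssim D\log^2(1/\varepsilon)$.
- If $\rho>D$, then $\int_{\mathcal K}Tf\Psi'^2\le\int_{\mathcal K}(T^2+\Psi'^4)f\lesssim p+A$.

This proves (3.4). Lemma 3.1 gives $\int A\lesssim(1+N)^{3/4}$. For $j\le k^2$ and $v\in\mathcal K$ we have $j|\log j|\lesssim1+\Psi(m)$. Integrating (3.4) and adding $Y$ gives the last claim. ∎

### 3.4. The weighted entropy inequality

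We call $H\in C^\infty(\mathbb R^d)$ an *admissible weight* if it is positive, harmonic in $\Omega$ and constant outside $U$. Every harmonic function which is smooth and positive on $\bar\Omega$ extends to such a weight. Define
$$S_H(x)=\int H(y)\Big(T\frac{|\nabla_vf|^2}f-d\,f\Big)dv,\qquad b=\frac{H(y)-H(x)}\varepsilon,\qquad R_H=\int_\Sigma b\;m\log m\;v\cdot n.$$

**Lemma 3.5.** *Let $\varphi=\sqrt H$, $\beta=(\varphi(y)-\varphi(x))/\varepsilon$ and $\Xi_\varepsilon=F/(\varepsilon\sqrt{Tf})$. Then*
$$\frac1{\varepsilon^2}\int_\Omega S_H=\int_{\mathcal O}\Big|\varphi(y)\,\Xi_\varepsilon-\beta v\sqrt{f/T}\Big|^2+\int_{\mathcal O}f\Big[2\varphi(x)\,v\cdot\frac{\nabla\varphi(y)-\nabla\varphi(x)}\varepsilon-d\beta^2\Big].\tag{3.5}$$
*In particular $\int_\Omega S_H\ge-C_H\varepsilon^2$.*

*Proof.* The first integrand is $|\varphi(y)T\nabla_vf+\varphi(x)vf|^2/(\varepsilon^2Tf)$. Expand the square, integrate the cross term by parts in $v$, and use $\int|v|^2f/T\,dv=d\rho$. This gives (3.5) without the term $-\nabla\varphi(x)$. That term contributes $-\varepsilon^{-1}\int J\cdot\nabla H$, which vanishes by (2.4). Finally, the bracket in (3.5) is $O(|v|^2)$. ∎

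**Proposition 3.6.** *For an admissible weight $H$ and $c=\frac12\min H$,*
$$\frac1\varepsilon\int_{\partial\Omega}\frac H\Theta\,q\cdot n\ \ge\ \frac1{\varepsilon^2}\int_\Omega S_H+R_H+\frac c\varepsilon\int_{\partial\Omega}I-C_H\,\varepsilon^{1/3}(1+N).\tag{3.6}$$
*Moreover $N\lesssim1$.*

*Proof. Step 1. (The identity)* Take $\Phi=s\log s$ and $\zeta=H(y)$ in (2.3). By (1.4) and Lemma 3.2,
$$\frac1\varepsilon\int_\Sigma H(y)f\log f\;v\cdot n+\frac1{\varepsilon^2}\int_\Omega S_H=\int_{\mathcal O}\Delta H(y)\,Tf\log f=O(\varepsilon^{1/3}).$$
By (2.5) the boundary term equals
$$\frac1\varepsilon\int_{\Sigma_+}H(y)\,e(f|m)\,v\cdot n-\frac1\varepsilon\int_{\partial\Omega}\frac H\Theta\,q\cdot n+R_H+R'+R'',$$
where
$$R'=\int_{\Sigma_+}b\,(f-m)(1+\log\mathscr M)\,v\cdot n,\qquad R''=\int_{\Sigma_+}b\,(f-m)\log j\;v\cdot n.$$

*Step 2. (Control of $R'$)* Apply (2.10) with $\psi=-\varepsilon b(1+\log\mathscr M)$ and $\lambda=H(y)-c$. We have $|\psi|\lesssim\varepsilon\langle v\rangle^3$. Since $H(x)\ge2c$,
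$$\frac{\psi_+}\lambda\le\Big(1-\frac c{\max H}\Big)\frac{|v|^2}{2\Theta}+C.$$
So $\mathscr Me^{\psi_+/\lambda}$ has Gaussian decay, and
$$-R'\le\frac1\varepsilon\int_{\Sigma_+}(H(y)-c)\,e(f|m)\,v\cdot n+C\varepsilon.$$

*Step 3. (Control of $R''$)* We have $|b|\lesssim\min(|v|,1/\varepsilon)$. By (2.9), the set $\{j\le k^6\}$ contributes at most $C\log(1/\varepsilon)\sqrt{\varepsilon N}$. On $\{j>k^6\}$ we split at $|v|=\varepsilon^{-1/2}$. By Lemma 3.3 the contribution is
$$\lesssim\varepsilon^{-1/2}Y+\varepsilon^{-1}\big(\varepsilon^{3/2}N+\varepsilon^3\big)\lesssim\sqrt\varepsilon\,(1+N).$$
This proves (3.6).

*Step 4. (Conclusion)* Let $H$ extend $T_*$. The left-hand side of (3.6) then vanishes by (2.4). We write $S_H=cD+S_{H-c}$ and apply Lemma 3.5 to $H-c$. Since $|R_H|\lesssim1+\int j|\log j|$, Lemma 3.4 gives
$$N\lesssim(1+N)^{7/8}+\varepsilon^{1/3}N.$$
As $N$ is finite, $N\lesssim1$ for small $\varepsilon$. ∎

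## 4. Proof of Theorem 1.1

It suffices to prove the conclusions along a subsequence of any given subsequence, so we extract subsequences freely. We now write $T_\varepsilon$ for the temperature of $f=f_\varepsilon$, and keep $T$ for its limit.

### 4.1. The local Knudsen number tends to zero

The mean free path is $\varepsilon\sqrt{T_\varepsilon}$. We must first exclude gas so hot that this length is macroscopic.

**Lemma 4.1.** *For each $\delta>0$, the set $E_\delta=\{\varepsilon^2T_\varepsilon\ge\delta\}$ satisfies $\int_{E_\delta}p\to0$.*

*Proof. Step 1.* Let $B\supset\Omega$ be a ball of diameter $\ell$. We use (2.3) with $\Phi(s)=s$, first with $\zeta=\operatorname{dist}(y,B)^2$ and then with $\zeta=(|v|-\ell/\varepsilon)_+^2$. This gives, in turn,
$$\int_{\varepsilon|v|>\ell}T_\varepsilon f\lesssim\varepsilon,\qquad\int_{\varepsilon|v|>2\ell}|v|^2f\lesssim\varepsilon.$$

*Step 2.* The function $\tilde f(x,u)=\varepsilon^{-d-2}f(x,u/\varepsilon)$ solves (1.1) with Knudsen number $1$. It has temperature $\tilde T=\varepsilon^2T_\varepsilon$, pressure $p$ and dissipation $D/\varepsilon^2$. Moreover
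$$\int_\Sigma|u|^2\tilde f\,|u\cdot n|+\int_{|u|>2\ell}|u|^2\tilde f\lesssim\varepsilon.\tag{4.1}$$
Since $N\lesssim1$, the last part of the proof of Lemma 3.1 shows that $\omega^2\tilde f$ is bounded in $L^r$.

*Step 3.* Apply (2.3) to $\tilde f$ with $\zeta=1$ and $\Phi(s)=\log(1+s/\varepsilon)$. Since $\Phi''=-\Phi'^2$,
$$\int_{\mathcal O}\tilde T\,|\nabla_u\Phi(\tilde f)|^2\le\int_{\Sigma_+}\Phi(\tilde f)\,u\cdot n+d\int_{\mathcal O}\Phi(\tilde f)\lesssim\log(1/\varepsilon).$$
For $|u|>2\ell$ we used $\Phi(\tilde f)\le\tilde f/\varepsilon$ and (4.1). For $|u|\le2\ell$ we used $\Phi(\tilde f)\le\log(1+\varepsilon^{-1}|u|^{-2})+|u|^2\tilde f$.

Sobolev's inequality in $u$ now gives
$$\int_{E_\delta\times B_{2\ell}}\Phi(\tilde f)^2\lesssim\delta^{-1}\log(1/\varepsilon).$$
So the subset of $E_\delta\times B_{2\ell}$ on which $\tilde f>\sqrt\varepsilon$ has measure $\lesssim1/(\delta\log(1/\varepsilon))$. With the $L^r$ bound and (4.1), we obtain
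$$\int_{E_\delta}\int_{|u|^2\ge\delta}|u|^2\tilde f\to0.$$
On $E_\delta$ the remaining velocities carry at most $\tilde T\int\tilde f\,du=p$ of the total $\int|u|^2\tilde f\,du=d\,p$. Hence $(d-1)\int_{E_\delta}p\to0$. ∎

### 4.2. Constant pressure and local equilibrium

**Lemma 4.2.** *We have $p\to1$ in $L^1(\Omega)$, and*
$$\int_{\mathcal O}\big(T_\varepsilon+|v|^2\big)\Big|f-\frac{M_{T_\varepsilon}}{T_\varepsilon}\Big|\to0.\tag{4.2}$$

*Proof.* Let $\Pi=P-p\,\mathrm{Id}$. By (2.7),
$$\int_\Omega\Big(|\Pi|+T_\varepsilon\int|f-\rho M_{T_\varepsilon}|\,dv\Big)\lesssim\int_{E_\delta}p+\sqrt{\delta N}.$$
By Lemma 4.1 the left-hand side tends to zero.

In (2.4) take $a=\nabla\phi$ with $\partial_n\phi=0$. By (2.9), $Pn=p_wn+O(\sqrt{jI})$, so $\int p\,\Delta\phi\to0$. The Neumann problem is solvable for all smooth data of mean zero, and $\int p=1$. Hence $p\to1$ in distributions.

Let $z=\Delta^{-1}\partial_i\partial_j(\Pi_{ij}\mathbf 1_\Omega)$ on $\mathbb R^d$. Then $z\to0$ in distributions, and also in measure by the Calderón-Zygmund weak $(1,1)$ inequality. By (2.4), $p+z$ is harmonic in $\Omega$, so it converges to $1$ locally uniformly. Thus $p\to1$ in measure, and in $L^1$ by Scheffé's lemma.

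Along a subsequence, for a.e. $x$, the probability density $\hat f(w)=\rho^{-1}T_\varepsilon^{d/2}f(x,\sqrt{T_\varepsilon}\,w)$ tends to $M_1$ in $L^1$. It has the same second moment as $M_1$, so $\int\langle w\rangle^2|p\hat f-M_1|\,dw\to0$. This is the $v$-integral in (4.2). It is dominated by $(d+1)(p+1)$, which converges in $L^1$. ∎

### 4.3. The limit temperature and the limit flux

Since $N\lesssim1$, we may assume that $\Xi_\varepsilon\rightharpoonup\Xi$ in $L^2(\mathcal O)$.

**Lemma 4.3.** *Along a subsequence, $p_w\to1$ in $\mathcal D'(\partial\Omega)$ and $T_\varepsilon\to T\in(0,\infty)$ a.e. The function $\tau=\log T$ belongs to $H^1(\Omega)$ and has trace $\log\Theta$. For a.e. $x$,*
$$\int\Xi\sqrt{M_T}\,dv=0,\qquad\int(\Xi\cdot v)\,v\sqrt{M_T}\,dv=-2\kappa T\nabla\tau,\qquad\int|\Xi|^2dv\ge\kappa|\nabla\tau|^2.\tag{4.3}$$

*Proof.* For $\lambda\ge0$ let $\chi_\lambda=e^{-\lambda|v|^2/2}$ and $h_\lambda(T)=(1+\lambda T)^{-(d+2)/2}$. Take $\Phi(s)=s$ and $\zeta=\chi_\lambda\,a(x)\cdot v$ in (2.2). By (4.2) and (2.9),
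$$\int_\Omega h_\lambda(T_\varepsilon)\operatorname{div}a-\int_{\partial\Omega}p_w\,h_\lambda(\Theta)\,a\cdot n=\int_{\mathcal O}\sqrt{T_\varepsilon f}\;\Xi_\varepsilon\cdot\nabla_v(\chi_\lambda\,a\cdot v)+o(1).\tag{4.4}$$
Because $p\to1$ in $L^1$, the right-hand side is asymptotically bounded by $C\|a\|_{L^2}$, with $C$ independent of $\lambda$.

*Step 1. (The wall pressure)* For $\lambda=0$ the left-hand side is $\int_{\partial\Omega}(1-p_w)\,a\cdot n$. We can make $\|a\|_{L^2}$ arbitrarily small without changing $a$ on $\partial\Omega$. Hence $p_w\to1$ in distributions.

*Step 2. (Convergence of the temperature)* By Lemma 3.1 and (4.2), we may assume that $\omega^2M_{T_\varepsilon}/T_\varepsilon$ converges in $L^1_{\rm loc}(dv)$ for a.e. $x$. The map $T\mapsto\omega^2M_T/T$ is continuous, injective and non-zero, and tends to zero as $T\to0$ or $T\to\infty$. So, for a.e. $x$, either $T_\varepsilon(x)$ converges in $(0,\infty)$ or $|\log T_\varepsilon(x)|\to\infty$. Let $Z$ be the set where the second case occurs.

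Subtract the identities (4.4) for $\lambda$ and $1/\lambda$. The function $h_\lambda-h_{1/\lambda}$ vanishes at $0$ and $\infty$, and tends to $1$ on $(0,\infty)$ as $\lambda\to0$. Letting $\varepsilon\to0$ and then $\lambda\to0$, we get
$$\Big|\int_Z\operatorname{div}a\Big|\le C\|a\|_{L^2}\qquad\text{for all }a\in C_c^\infty(\mathbb R^d).$$
Thus $\mathbf 1_Z\in H^1(\mathbb R^d)$, and $Z$ is a null set.

*Step 3. (Moments of $\Xi$)* Now $\sqrt{T_\varepsilon f}\to\sqrt{M_T}$ in $L^2$. By (4.4), $h_\lambda(T)\in H^1(\Omega)$ with trace $h_\lambda(\Theta)$. Define $\nabla T:=\nabla[h_1(T)]/h_1'(T)$. Each $h_\lambda$ is a $C^1$ Lipschitz function of $h_1$. So the chain rule gives, for a.e. $x$, all $a\in\mathbb R^d$ and all rational $\lambda\ge0$,
$$h_\lambda'(T)\,a\cdot\nabla T=-\int\sqrt{M_T}\;\Xi\cdot\nabla_v(\chi_\lambda\,a\cdot v)\,dv.$$
The value at $\lambda=0$ is the first identity of (4.3). The derivative in $\lambda$ at $0$ gives
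$$\int\sqrt{M_T}\;\Xi\cdot\big(|v|^2a+2(a\cdot v)v\big)\,dv=-6\kappa\,a\cdot\nabla T.\tag{4.5}$$

Next, $\Xi_\varepsilon$ is a multiple of $\sqrt{M_{T_\varepsilon}}\,\nabla_v\sqrt{f/M_{T_\varepsilon}}$ by a function of $x$. The field
$$\xi_T=T^{-1}\big(|v|^2a-(a\cdot v)v\big)-(d-1)a$$
satisfies $\operatorname{div}_v(\xi_TM_T)=0$. Therefore $\int\Xi_\varepsilon\cdot\xi_{T_\varepsilon}\sqrt{M_{T_\varepsilon}}\,dv=0$. This passes to the limit, since $\xi_{T_\varepsilon}\sqrt{M_{T_\varepsilon}}$ converges strongly in $L^2(\mathcal O)$. Combined with (4.5), it gives the second identity of (4.3), with $\nabla T/T$ in place of $\nabla\tau$.

*Step 4. (Regularity of $\tau$)* Let
$$\Gamma_a=\Big(\frac{|v|^2}{2T}-\frac{d+2}2\Big)a+\frac{(a\cdot v)v}T.$$
Then $\int|\Gamma_a|^2M_T\,dv=9\kappa|a|^2$, and (4.5) gives $\int\Xi\cdot\Gamma_a\sqrt{M_T}\,dv=-3\kappa\,a\cdot\nabla T/T$. By Cauchy-Schwarz,
$$\kappa\,|\nabla T/T|^2\le\int|\Xi|^2dv.$$
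The truncations of $\tau$ at large levels are Lipschitz functions of $h_1(T)$. They have trace $\log\Theta$, and their gradients are bounded in $L^2$. Poincaré's inequality gives $\tau\in H^1$ with $\nabla\tau=\nabla T/T$. ∎

### 4.4. The boundary term

**Lemma 4.4.** *For every admissible weight, $R_H\to-3\kappa\int_\Omega\nabla H\cdot\nabla\tau$.*

*Proof.* Let $\Psi_\infty(s)=(1+s)\log(1+s)-s$ and $j_*=(2\pi\Theta)^{-1/2}$. Since $f$ is bounded in $L^r(\Omega\times\mathcal K)$, the field $W$ of Lemma 3.4 converges in $L^1$ to
$$W_\infty=\int\zeta_0\,\Psi_\infty(M_T/T)\,v\,dv.$$
This is a Lipschitz function of $(x,\tau)$. So it belongs to $H^1$, and its trace is obtained by setting $T=\Theta$.

The functions $p$ and $A$ are equi-integrable. By (3.4), so is $\operatorname{div}W$, which therefore converges weakly in $L^1(\Omega)$ to $\operatorname{div}W_\infty$. Integrating over $\Omega$, we find
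$$\int_{\Sigma_-}\zeta_0\,\Psi(j\mathscr M)\,|v\cdot n|\to\int_{\Sigma_-}\zeta_0\,\Psi_\infty(j_*\mathscr M)\,|v\cdot n|.$$
Also $j\to j_*$ in distributions, and $\Psi=\Psi_\infty$ on $[0,k^3]$. Hence
$$\int_{\Sigma_-}\zeta_0\big[\Psi(j\mathscr M)-\Psi(j_*\mathscr M)-\Psi'(j_*\mathscr M)(j-j_*)\mathscr M\big]\,|v\cdot n|\to0.$$
The bracket is non-negative, and it is $\gtrsim e(j|j_*)$ when $j\le k^2$ and $v\in\mathcal K$. Since $Y\to0$, we get $\int e(j|j_*)\to0$. In particular $j\log j\to j_*\log j_*$ in distributions.

As $b=v\cdot\nabla H+O(\varepsilon|v|^2)$, it follows that
$$R_H\to\int_\Sigma(v\cdot\nabla H)(v\cdot n)\,f_*\log f_*=\int_{\partial\Omega}\partial_nH\,\Big(C_d-\frac{d+2}2\log\Theta\Big).$$
Since $H$ is harmonic in $\Omega$, this equals $-3\kappa\int\nabla H\cdot\nabla\tau$. ∎

### 4.5. Conclusion

*Step 1. (The limit inequality)* We pass to the limit in (3.5). In $\Omega$ we have $\varphi\Delta\varphi=-|\nabla\varphi|^2$. By (4.2), the second integral tends to $-(d+2)\int|\nabla\varphi|^2$.

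Along any subsequence on which the first integral is bounded, $\beta v\sqrt{f/T_\varepsilon}$ is bounded in $L^2$. It therefore converges weakly to its limit in measure, $(v\cdot\nabla\varphi)\,v\sqrt{M_T}/T$, whose squared norm is $(d+2)\int|\nabla\varphi|^2$. Lower semicontinuity and (4.3) give
$$\liminf\frac1{\varepsilon^2}\int_\Omega S_H\ge\int_{\mathcal O}H|\Xi|^2+2\kappa\int_\Omega\nabla H\cdot\nabla\tau.$$
With (3.6) and Lemma 4.4 we obtain, for every admissible weight,
$$\liminf\frac1\varepsilon\int_{\partial\Omega}\frac H\Theta\,q\cdot n\ \ge\ \kappa\int_\Omega\big(H|\nabla\tau|^2-\nabla H\cdot\nabla\tau\big).\tag{4.6}$$

*Step 2. (The temperature)* Take $H=T_*$, so that the left-hand side of (4.6) is zero. Let $\eta=\tau-\log T_*\in H^1_0(\Omega)$. The right-hand side equals
$$\kappa\int_\Omega\big(T_*|\nabla\eta|^2+\nabla T_*\cdot\nabla\eta\big)=\kappa\int_\Omega T_*|\nabla\eta|^2.$$
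Hence $T=T_*$. Together with (4.2), this proves (1).

*Step 3. (The heat flux)* For a general $H$, the right-hand side of (4.6) is now
$$-\kappa\int_\Omega\nabla\Big(\frac H{T_*}\Big)\cdot\nabla T_*=-\kappa\int_{\partial\Omega}\frac H\Theta\,\partial_nT_*.$$
Choose the weights with boundary values $(1\pm s\phi)\Theta$, for a small $s>0$. Since $\int_{\partial\Omega}q\cdot n=\int_{\partial\Omega}\partial_nT_*=0$, the two inequalities give (2).

*Step 4. (The entropy production)* By (2.6) and (2),
$$\|\Xi_\varepsilon\|_{L^2}^2+\frac1\varepsilon\int_{\partial\Omega}I=N\longrightarrow\kappa\int_\Omega|\nabla\log T_*|^2\le\|\Xi\|_{L^2}^2.$$
This proves (3), and shows that
$$\Xi_\varepsilon\to\Xi\quad\text{strongly in }L^2(\mathcal O).\tag{4.7}$$
The proof of Theorem 1.1 is complete. ∎

## 5. Pointwise estimates uniform in the Knudsen number

For $t\in[0,1]$ set
$$\Theta_t=1-t+t\Theta,\qquad T_t=1-t+tT_*,\qquad f^*_t=M_{T_t}/T_t.$$
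Fix $K$ such that $2/K\le T_t\le K/2$ for all $t$. We measure the distance to $f_t^*$ at the scale of the mean free path by
$$\mathfrak d(f,t)=\sup_{x_0\in\bar\Omega}\ \varepsilon^{-d}\int_{\Omega\cap B(x_0,\varepsilon)}\int|f-f_t^*|\,dv\,dx.$$
All constants in this section are uniform in $t$.

### 5.1. The linear equation

**Proposition 5.1.** *Let $f$ be a positive multiple of the solution in Theorem 2.1, with $K^{-1}\le\Lambda\le K$ and wall temperature $\Theta_t$. Then $f\le C(1+\mathfrak d)e^{-\langle v\rangle}$. Moreover, for each $\eta>0$ there is $\delta>0$ such that $\mathfrak d\le\delta$ implies $\|f-f_t^*\|_{L^\infty}\le\eta$. Neither $C$ nor $\delta$ depends on $\varepsilon$ or $\Lambda$.*

*Proof.* We take $\varepsilon$ as the unit of length and set $X=\|e^{\langle v\rangle}f\|_{L^\infty}<\infty$. Let $\ell\ge0$, and suppose that the trace of $(f-\ell)_+$ vanishes on $\Sigma_-\cap Q$. The outgoing boundary term has the favourable sign, so the extension of $(f-\ell)_+$ by zero is a subsolution in $Q$. Lemma 2.4 applies to it, with $S=dX$.

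*Step 1. (Bounded velocities)* Fix $\sigma>0$. For $V$ large, the velocities with $|v|>V$ or $v\cdot n<1/V$ contribute at most $\sigma X$ to $j$. Around any other point of $\Sigma_+$, the set $Q$ misses $\Sigma_-$ if $s$ is small. There Lemma 2.4, with $\ell=0$, gives
$$f\le C_s\sqrt{X(1+\mathfrak d)}+Cs^2X.$$
Hence $\|j\|_{L^\infty}\le C\sigma X+C_\sigma(1+\mathfrak d)$.

With $\ell=\|j\mathscr M\|_{L^\infty}$, the lemma applies around every point. For any fixed $V_0$ we deduce that
$$\sup_{|v|\le V_0}f\le C\sigma X+C_\sigma(1+\mathfrak d).$$

*Step 2. (Large velocities)* Choose $V_0=V_0(K)>\sqrt{dK}$ so that $e^{-\langle v\rangle}$ is a supersolution of (2.1) for $|v|\ge V_0$. Let $B=C(\|j\|_{L^\infty}+\sup_{|v|\le V_0}f)$ with $C$ large. Then $h=(f-Be^{-\langle v\rangle})_+$ is a subsolution which vanishes on $\Sigma_-$ and for $|v|\le V_0$. Testing with $|v|^2$ gives $\int(d\Lambda-|v|^2)h\ge0$, so $h=0$. Thus $X\le B$, and a small choice of $\sigma$ yields $X\lesssim1+\mathfrak d$.

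*Step 3. (Closeness)* Let $\mathfrak d\le1$. The difference $f-f_t^*$ satisfies (1.2), and solves the equation of Lemma 2.4 with a bounded source. Its norm in $L^2(Q)$ is $O(\sqrt{\mathfrak d})$. We repeat Step 1 with $(\pm(f-f_t^*)-\ell)_+$. For any $\sigma$ and $V$, this gives
$$|f-f_t^*|\le C\sigma+C_{\sigma,V}\sqrt{\mathfrak d}\qquad\text{for }|v|\le V.$$
For $|v|>V$ both functions are $O(e^{-V})$. ∎

### 5.2. The non-linear equation

**Proposition 5.2.** *Let $\varepsilon\to0$, and let $f_\varepsilon$ be steady states with wall temperature $\Theta_{t_\varepsilon}$ and the same mass as $f^*_{t_\varepsilon}$. Assume that $\rho,T\in[K^{-1},K]$ and $f_\varepsilon\le C_0e^{-\langle v\rangle}$, with $C_0$ fixed. Then $\mathfrak d(f_\varepsilon,t_\varepsilon)\to0$.*

*Proof.* Since $(\sqrt a-\sqrt b)^2\le e(a|b)$, the assumptions and (2.7) give, for every $l$,
$$\int\langle v\rangle^l|f-\rho M_T|\,dv\lesssim\sqrt D,\qquad\int\langle v\rangle^l|f-m|\,(v\cdot n)_+\,dv\lesssim\sqrt I.\tag{5.1}$$

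Let $u=(p,T)$, $\gamma=1/(d+2)$, $R_\varepsilon=\varepsilon^{1-\gamma}$ and $\Omega_R=\Omega\cap B(x_0,R)$. We consider balls of radius $R\in[R_\varepsilon,1]$ which are either contained in $\Omega$ or centred on $\partial\Omega$. Define
$$E(x_0,R)=R+\min_{u_0=(p_0,T_0)}\Big(R^{-d}\int_{\Omega_R}|u-u_0|^2\Big)^{1/2}.$$
The minimum is over constants, and we impose $T_0=\Theta_t(x_0)$ in the boundary case. Below, $u_0$ is the minimizer.

*Step 1. (Caccioppoli inequality)* Let $f^0=p_0M_\theta/\theta$, where $\theta=T_0$ in the interior case and $\theta=T_t(x)$ in the boundary case. Let $\mathcal S=\int v\,e(f|f^0)\,dv$. By (2.3), (2.5) and (5.1),
$$\varepsilon\operatorname{div}\mathcal S=-D-\varepsilon\int f\,v\cdot\nabla_x\log f^0\,dv=-D+O(\varepsilon\sqrt D).$$
In the boundary case we also have $\mathcal S\cdot n=I$. Discarding the terms that are odd in $v$,
$$\mathcal S=\int v\,e(f|\rho M_T)\,dv+\int vf\log\frac{\rho M_T}{f^0}\,dv.$$
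Splitting the first integral at $|v|=\varepsilon^{-\gamma/2}$ and using (2.7), we get
$$|\mathcal S|\lesssim\varepsilon^{-\gamma/2}D+\varepsilon^2+(|u-u_0|+R)\sqrt D.$$

Set $\mathcal D(s)=\int_{\Omega_s}D+\varepsilon\int_{\partial\Omega\cap B(x_0,s)}I$. We test with the square of a cutoff. For $R/2\le s<s'\le R$ with $s'-s\gtrsim R$, this gives
$$\mathcal D(s)\lesssim\varepsilon^2R^{d-2}E^2+\varepsilon^{\gamma/2}\,\mathcal D(s').$$
By Lemma 3.1, $\mathcal D(R)\lesssim1$. A fixed number of iterations therefore yields
$$\mathcal D(R/2)\lesssim\varepsilon^2R^{d-2}E(x_0,R)^2.\tag{5.2}$$

*Step 2. (Decay of the excess)* We claim that there are $\lambda,R_1\in(0,1/8)$ such that, for small $\varepsilon$,
$$E(x_0,\lambda R)\le\lambda^{1/2}E(x_0,R)\qquad\text{if }R_\varepsilon\le R\le R_1.\tag{5.3}$$
Fix $\lambda$, and suppose that (5.3) fails along a sequence with $R\to0$ and $\varepsilon\to0$. In the variable $z=(x-x_0)/R$, set
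$$\pi=\frac{p-p_0}E,\qquad\vartheta=\frac{T-T_0}E,\qquad\mathcal J=\frac{RJ}{\varepsilon E},\qquad\mathcal Q=\frac{Rq}{\varepsilon E}.$$
By (5.1) and (5.2), all four are bounded in $L^2$ on the part of the rescaled domain lying in $B_{1/2}$.

Test the equation with $a\cdot v$ and with $(a\cdot v)\big(|v|^2/(d+2)-T_0\big)$, where $a(z)$ is supported in $B_{1/2}$. We obtain
$$\int\pi\operatorname{div}a-\int_\partial\frac{p_w-p_0}E\,a\cdot n=\int\mathcal J\cdot a+o(1)\|a\|_{H^1},\tag{5.4}$$
$$\int p\,\vartheta\operatorname{div}a-\int_\partial p_w\frac{\Theta_t-T_0}E\,a\cdot n=\int\Big(\frac{\mathcal Q}\kappa-(2T+T_0)\mathcal J\Big)\cdot a+o(1)\|a\|_{H^1}.\tag{5.5}$$
Here $\partial$ is the rescaled wall. By (5.1) and (5.2), the factors $o(1)$ are $O(\sqrt{\varepsilon/R})$.

Flatten the wall by maps converging smoothly to a rotation, so that we work on a fixed ball or half-ball of radius $1/3$. There the gradients of $\pi$ and $p\vartheta$ are sums of a bounded sequence in $L^2$ and a null sequence in $H^{-1}$. Nečas's inequality $\|w-\bar w\|_{L^2}\lesssim\|\nabla w\|_{H^{-1}}$ then shows that $\pi$ and $p\vartheta$, and hence $\vartheta$, converge strongly in $L^2$ along a subsequence.

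We keep the same letters for the limits, so that $p=p_0+E\pi$ and $T=T_0+E\vartheta$ still hold. From (5.4) we get $\nabla\pi=-\mathcal J$, and $p_w$ converges weakly to the trace of $p$. By (2.4), $\pi$ is harmonic, with zero Neumann data on the flat boundary. So $p$ is harmonic after reflection, and it lies between fixed positive constants.

From (5.5), $\vartheta$ is locally in $H^1$. Its boundary value is the limit of $(\Theta_t-T_0)/E$, a linear function of bounded slope. Taking the divergence in (5.5), and using $\operatorname{div}\mathcal Q=\operatorname{div}\mathcal J=0$, we find
$$\Delta(p\vartheta)=-2\operatorname{div}(\vartheta\nabla p),\qquad\text{that is,}\qquad\operatorname{div}(p^4\nabla\vartheta)=0.$$
By elliptic regularity, $\pi$ and $\vartheta$ are Lipschitz on $B_{1/8}$ with a constant independent of $\lambda$. In the boundary case $\vartheta(0)=0$. Thus
$$\limsup\frac{E(x_0,\lambda R)}{E(x_0,R)}\le C\lambda.$$
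This is a contradiction if $\lambda$ was chosen with $C\lambda<\lambda^{1/2}$.

*Step 3. (Iteration)* We iterate (5.3), first on balls centred at a boundary point nearest to $x_0$, and then on interior balls centred at $x_0$. Let $\bar u_R$ be the mean of $u$ over $\Omega_R$. With (5.2) we obtain, for all $x_0\in\bar\Omega$ and $R_\varepsilon\le R\le1$,
$$R^{-d}\int_{\Omega_R}\Big(|u-\bar u_R|^2+\frac{R^2}{\varepsilon^2}D\Big)\lesssim R,\qquad|\bar u_{R_\varepsilon}-\bar u_R|\lesssim R^{1/2}.\tag{5.6}$$

*Step 4. (Conclusion)* We may assume that $t_\varepsilon\to t$. Covering $\bar\Omega$ by finitely many fixed balls, (5.2) gives $N\lesssim1$. We can therefore repeat the passage to the limit of Step 2 on all of $\Omega$, without rescaling. It shows that $u$ converges in $L^2$, that the limit pressure is constant, and that the limit temperature is $T_t$. The mass condition forces the constant to be $1$.

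By (5.6), it follows that $\bar u_{R_\varepsilon}\to(1,T_t(x_0))$ uniformly in $x_0$. Also
$$\varepsilon^{-d}\int_{\Omega_\varepsilon}\big(|u-\bar u_{R_\varepsilon}|^2+D\big)\lesssim(R_\varepsilon/\varepsilon)^dR_\varepsilon=\varepsilon^\gamma.$$
Since $\int|f-f_t^*|\,dv\lesssim\sqrt D+|u-(1,T_t)|$, the proposition follows. ∎

## 6. Proof of Theorem 1.2

By Proposition 5.1, there is $\delta\in(0,1)$, independent of $\varepsilon$, such that $\mathfrak d\le\delta$ implies $\rho,T_f\in[K^{-1},K]$. Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\delta/2]$ and to $0$ on $[\delta,\infty)$. Consider the closed convex set
$$\mathcal Z=\{\Lambda\in L^1(\Omega):K^{-1}\le\Lambda\le K\}\times[0,1].$$
For $(\Lambda,t)\in\mathcal Z$, let $f$ be the solution of (2.1) with wall temperature $\Theta_t$ and the same mass as $f_t^*$. With $\mathfrak d=\mathfrak d(f,t)$, define
$$\mathscr F(\Lambda,t)=\big(1+\chi(\mathfrak d)(T_f-1),\ \chi(2\mathfrak d)\big)\in\mathcal Z.$$
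The first component is understood to be $1$ when $\chi(\mathfrak d)=0$.

*Step 1. (Fixed point)* Fix $\varepsilon$, and take any sequence $(\Lambda_i,t_i)$ in $\mathcal Z$. Since $\mathfrak d\lesssim\varepsilon^{-d}$, Proposition 5.1 gives $f_i\le C_\varepsilon e^{-\langle v\rangle}$. Formula (2.3) with $\Phi(s)=s^2$ then bounds $\nabla_vf_i$ in $L^2$ with any polynomial weight. By Lemma 2.3, applied after a cutoff in $v$, the sequence $f_i$ is relatively compact in $L^1(\mathcal O)$.

Along a subsequence on which $(f_i,t_i)$ converges, so do $\mathfrak d(f_i,t_i)$ and $\mathscr F(\Lambda_i,t_i)$. Thus $\mathscr F$ has relatively compact image.

If moreover $(\Lambda_i,t_i)\to(\Lambda,t)$, we can pass to the limit in the weak formulation and in (1.2), the traces converging weakly-$*$. Uniqueness in Theorem 2.1 identifies the limit, so $\mathscr F$ is continuous. By Schauder's theorem it has a fixed point $(\Lambda,t)$.

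*Step 2. (The cutoffs are inactive)* Let $s=\chi(\mathfrak d)$, and suppose that $s<1$. Then $\mathfrak d>\delta/2$, so $t=0$ and the wall has temperature $1$. The flux in (2.1) is
$$F=s\,(T_f\nabla_vf+vf)+(1-s)(\nabla_vf+vf).$$
Testing with $\log f+|v|^2/2$ gives
$$\varepsilon\int_{\partial\Omega}I+s\int_\Omega D+(1-s)\int_{\mathcal O}\frac{|\nabla_vf+vf|^2}f=0,$$
the middle term being absent if $s=0$. Hence $f=\rho M_1$ and $\Lambda=1$. Uniqueness in Theorem 2.1 gives $f=M_1=f_0^*$, so $\mathfrak d=0$. This is a contradiction.

Therefore $s=1$ and $\Lambda=T_f$. So $f$ is a steady state with wall temperature $\Theta_t$, and it satisfies the assumptions of Proposition 5.2. Consequently $\mathfrak d\to0$ as $\varepsilon\to0$. For small $\varepsilon$ we get $t=\chi(2\mathfrak d)=1$, and $f$ solves (1.1)-(1.2).

*Step 3. (Convergence)* Proposition 5.1 gives $f\le Ce^{-\langle v\rangle}$ and $f\to f_*$ uniformly. It follows that $T_f\to T_*$ uniformly and $\mathcal E_f\to1$. We divide $f$ by $\mathcal E_f$.

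Since $T_f\le K$, the results of Section 4 apply whether or not $\partial\Omega$ is connected. An integration by parts gives
$$\frac q\varepsilon=\frac12\int\big[(\Xi_\varepsilon\cdot v)\,v+(d+1)T_f\,\Xi_\varepsilon\big]\sqrt{T_ff}\;dv.$$
Here $\langle v\rangle^2\sqrt{T_ff}\to\langle v\rangle^2\sqrt{M_{T_*}}$ in $L^\infty_xL^2_v$. By (4.7) and (4.3), $q/\varepsilon\to-\kappa\nabla T_*$ in $L^2(\Omega)$. ∎
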